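\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{slashed}

\begin{document}

\title{Coupling Constant $g_{\Lambda_b B_s\Lambda}$ from the $B_s$ Pole of the Lattice $\Lambda_b\to\Lambda$ Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong coupling $g_{\Lambda_bB_s\Lambda}=22.9\pm4.5$ from the $B_s$ pole of the lattice-QCD $\Lambda_b\to\Lambda$ form factor, with no model of a nonleptonic decay. To control the continuation to the pole, we prove an optimal bound on its error in terms of the spectral weight of the continuum. The only earlier value, $10.49\pm1.57$, would require a continuum weight of at least $7.5\pm2.1$ times that of the pole. That value came from a pole model of $\bar B_s^0\to p\bar\Lambda K^-$. We compute this pole diagram for arbitrary off-shell vertices and without factorization. With the vertices used before, the earlier coupling gives only a tenth of the measured rate.
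\end{abstract}

\maketitle

\section{Introduction}

Charmless baryonic $B$ decays have been studied since an ARGUS signal \cite{argus} that CLEO did not confirm \cite{cleo}. One of the oldest tools for them is the pole model \cite{dts,jarfi,cy}, in which the meson dissociates into a light antibaryon and a virtual $b$ baryon that decays weakly. Its rates are proportional to the squares of strong couplings that no on-shell decay can measure.

The first baryonic $B_s^0$ decay, to $p\bar\Lambda K^-$, was observed by LHCb \cite{lhcb} and analyzed in factorization by Geng, Hsiao and Rodrigues \cite{ghr}. Rafibakhsh and Mehraban \cite{rm} attributed its rate to the $\Lambda_b$ pole and inferred $g_{\Lambda_bB_s\Lambda}=10.49\pm1.57$. To our knowledge this is the only direct determination of the coupling. It keeps only the tree operators of a penguin-dominated transition, and it assumes particular vertices for a $\Lambda_b$ at least $1.37$ GeV below its mass. Related couplings have been calculated with QCD sum rules \cite{kkmw,azizi}.

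The coupling is also the residue of a pole in a weak form factor. This fact was used for heavy baryons in Ref.~\cite{kkmw}, and a $z$ expansion was continued to the pole to obtain $g_{B^*B\pi}$ in Ref.~\cite{imsong}. The $\Lambda_b\to\Lambda$ form factors are known from lattice QCD \cite{dm}. The difficulty is that unitarity constrains them only above the $\Lambda_b\bar\Lambda$ threshold \cite{bmrv}, and not on the part of the cut nearest to the pole. Recent parametrizations for the semileptonic region supply an estimate of the integral of the squared form factor over this part \cite{gg,meinel}. A resonance contributes to that integral in inverse proportion to its width.

In this paper we first calculate the $\Lambda_b$ pole diagram in general and correct the extraction of Ref.~\cite{rm}. We then obtain the coupling from the lattice form factor. We bound the error of the continuation by the integral of the modulus of the spectral function, which stays finite for narrow resonances, and show that the constant in this bound cannot be reduced.

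\section{Formalism}

We write $M=m_{\Lambda_b}$, $m=m_{B_s}$ and $g=g_{\Lambda_bB_s\Lambda}$. The on-shell $\bar B_s^0\to\Lambda_b\bar\Lambda$ vertex is $g\,\bar u_{\Lambda_b}i\gamma_5v_{\bar\Lambda}$, with phases chosen so that $g>0$.

The exact amplitude for $\Lambda_b\to pK^-$, including penguin and nonfactorizable terms, has the form $\bar u_p(A+B\gamma_5)u_{\Lambda_b}$. If $E_0$ and $p_0$ are the proton energy and momentum, the width is
\begin{equation}
\Gamma_2=\frac{p_0}{4\pi M}\left[(E_0+m_p)|A|^2+(E_0-m_p)|B|^2\right].
\label{two}
\end{equation}
Let $x\in[0,1]$ be the fraction of $\Gamma_2$ due to $A$.

In the three-body decay, let $p$ and $\ell$ be the momenta of the proton and the $\bar\Lambda$, and put $k=p+p_K$ and $W=\sqrt{k^2}$. The Dirac equations reduce each off-shell vertex to functions of $\slashed k$ and factors of $\gamma_5$. Up to a phase, the general pole diagram is therefore
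\begin{equation}
\mathcal M=g\,\bar u_p\left[A\,\eta_+(\slashed k)+B\gamma_5\,\eta_-(\slashed k)\right]\frac{1}{\slashed k-M}\,\gamma_5v_{\bar\Lambda},\qquad \eta_\pm(M)=1 .
\label{amp}
\end{equation}
All of the off-shell dependence is in $\eta_\pm$.

In the rest frame of $k$, a function of $\slashed k$ decomposes as
\begin{equation}
\phi(\slashed k)=\phi(W)\frac{1+\gamma^0}{2}+\phi(-W)\frac{1-\gamma^0}{2},
\end{equation}
and the baryon energies are
\begin{equation}
E_p=\frac{W^2+m_p^2-m_K^2}{2W},\qquad E_\Lambda=\frac{m^2-W^2-m_\Lambda^2}{2W}.
\end{equation}
The spin sum of $|\bar u_p\phi\gamma_5v_{\bar\Lambda}|^2$ is ${\rm Tr}[(\slashed p+m_p)\phi(\slashed\ell+m_\Lambda)\bar\phi]$. Averaging over the direction of $\mathbf p$ replaces $\slashed p$ by $E_p\gamma^0$ and gives
\begin{equation}
2(E_p+m_p)(E_\Lambda+m_\Lambda)|\phi(W)|^2+2(E_p-m_p)(E_\Lambda-m_\Lambda)|\phi(-W)|^2 .
\end{equation}
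The $B$ term follows from $m_p\to-m_p$. The $A$ and $B$ terms do not interfere, because a trace with one $\gamma_5$ needs four independent momenta.

The three-body width is $d\Gamma_3=W|\mathbf p||\boldsymbol\ell|\,\langle\sum|\mathcal M|^2\rangle\,dW/(32\pi^3m^3)$, where the brackets denote the angular average. Dividing by Eq.~(\ref{two}), we obtain
\begin{equation}
BR_{\rm pole}(\bar B_s^0\to p\bar\Lambda K^-)=g^2\,\frac{\tau_{B_s}}{\tau_{\Lambda_b}}\,BR(\Lambda_b\to pK^-)\left[xI_++(1-x)I_-\right],
\label{ratio}
\end{equation}
where
\begin{equation}
I_\pm=N_\pm\int_{m_p+m_K}^{m-m_\Lambda}dW\,W|\mathbf p||\boldsymbol\ell|\left[(E_p\pm m_p)\,U\,|\eta_\pm(W)|^2+(E_p\mp m_p)\,\bar U\,|\eta_\pm(-W)|^2\right]
\label{I}
\end{equation}
and
\begin{equation}
U=\frac{E_\Lambda+m_\Lambda}{(M-W)^2},\qquad \bar U=\frac{E_\Lambda-m_\Lambda}{(M+W)^2},\qquad N_\pm=\frac{M}{4\pi^2m^3p_0(E_0\pm m_p)} .
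\end{equation}
No CKM element, Wilson coefficient or $\Lambda_b\to p$ form factor appears. The functions $\eta_\pm$ remain, and we consider three choices:
\begin{equation}
{\rm (a)}\ \ \eta_\pm=1,\qquad {\rm (b)}\ \ \eta_\pm=\frac{W\mp m_p}{M\mp m_p},\qquad {\rm (c)}\ \ \eta_\pm=\frac{W\mp m_p}{M\mp m_p}\,\frac{W+m_\Lambda}{M+m_\Lambda}.
\label{schemes}
\end{equation}
Choice (a) has constant vertices. Choice (b) is the factorized vertex of Ref.~\cite{rm}, since
\begin{equation}
\bar u_p\slashed p_K(f_1-g_1\gamma_5)=\bar u_p\left[f_1(\slashed k-m_p)+g_1\gamma_5(\slashed k+m_p)\right].
\end{equation}
Choice (c) has, in addition, a pseudovector strong vertex. All three have the same residue at the $\Lambda_b$ pole.

We now turn to a determination that involves no off-shell vertex. With $J=(m_b+m_s)\bar s\,i\gamma_5b$ and $t=(p_{\Lambda_b}-p_\Lambda)^2$, the form factor $g_0$ of Ref.~\cite{dm} and the decay constant satisfy
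\begin{equation}
\langle\Lambda|J|\Lambda_b\rangle=(M+m_\Lambda)\,g_0(t)\,\bar u_\Lambda i\gamma_5u_{\Lambda_b},\qquad \langle0|J|\bar B_s^0\rangle=m^2f_{B_s}.
\end{equation}
The one-meson state contributes $g\,m^2f_{B_s}/(m^2-t)$ to $(M+m_\Lambda)g_0$. Hence, exactly,
\begin{equation}
g=\frac{M+m_\Lambda}{f_{B_s}}\,|R|,\qquad R=F(m^2),\qquad F(t)=\left(1-\frac{t}{m^2}\right)g_0(t).
\label{res}
\end{equation}

We assume two standard properties of $g_0$. Apart from the pole, it is analytic outside a cut $t\ge t_c>m^2$. At large $|t|$ it falls like $1/t^2$ up to logarithms, as given by perturbative QCD \cite{bf}. Then
\begin{equation}
\frac{g_0(t)}{m^2}=\frac{R}{m^2-t}-\int_{t_c}^\infty\frac{d\nu(t')}{t'-t},\qquad d\nu=-\frac{{\rm Im}\,g_0(t')}{\pi m^2}\,dt',\qquad V=\int|d\nu|<\infty .
\label{disp}
\end{equation}
Since $t\,g_0\to0$ as $t\to-\infty$, we have $\int d\nu=R$. Sum rules of this kind were applied to $B\to\pi$ in Ref.~\cite{bk}. Inserting it in Eq.~(\ref{disp}) gives
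\begin{equation}
F(t)=\int_{t_c}^\infty\frac{t'-m^2}{t'-t}\,d\nu(t').
\label{F}
\end{equation}
The ratio $\kappa=V/|R|\ge1$ is the weight of the continuum relative to the pole. It equals one if ${\rm Im}\,g_0$ has a fixed sign on the cut.

Suppose that $F$ is known at distinct points $t_1,\dots,t_n<m^2$. Put $w(t)=\sqrt{t_c-t}$, $w_i=w(t_i)$ and $w_B=w(m^2)$, and define
\begin{equation}
\beta=\prod_{i=1}^n\frac{w_i-w_B}{w_i+w_B},\qquad \epsilon=\frac{2\beta}{1+\beta^2},\qquad c_i=\frac{\epsilon\,\prod_{j=1}^n(w_i+w_j)^2}{2(m^2-t_i)\prod_{j\ne i}(t_i-t_j)} .
\label{coef}
\end{equation}
We claim that, whatever the shape of the continuum,
\begin{equation}
|R-\hat R|\le\epsilon V,\qquad \hat R=\sum_{i=1}^nc_iF(t_i),
\label{bound}
\end{equation}
and that no function of the $F(t_i)$, linear or not, obeys such a bound with a smaller constant.

To prove this we use the classical Chebyshev--Markov rational function \cite{be},
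\begin{equation}
T(t)=\frac12\left[\prod_i\frac{w_i+w}{w_i-w}+\prod_i\frac{w_i-w}{w_i+w}\right]=\frac{\prod_i(w_i+w)^2+\prod_i(w_i-w)^2}{2\prod_i(t-t_i)} .
\end{equation}
The last numerator is even in $w$, so it is a polynomial of degree $n$ in $t$. Thus $T$ is rational and bounded at infinity, its only poles are simple ones at the $t_i$, and $T(m^2)=1/\epsilon$. On the cut $w$ is imaginary, and
\begin{equation}
T(t)=\cos\psi(t),\qquad \psi(t)=2\sum_i\arctan\frac{\sqrt{t-t_c}}{w_i}.
\end{equation}
The function $[1-\epsilon T(t)]/(t-m^2)$ is regular at $m^2$, vanishes at infinity and has residue $c_i$ at $t_i$. Therefore
\begin{equation}
1-\sum_ic_i\,\frac{t-m^2}{t-t_i}=\epsilon\,T(t).
\label{ident}
\end{equation}
Integrating against $d\nu$ and using Eq.~(\ref{F}) gives $R-\hat R=\epsilon\int T\,d\nu$. Since $|T|\le1$ on the cut, Eq.~(\ref{bound}) follows.

For optimality, note that $\psi$ increases from $0$ to $n\pi$ along the cut. Define $s_j$ by $\psi(s_j)=j\pi$ for $j=0,\dots,n-1$, take $s_n$ large, and consider
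\begin{equation}
h(t)=\frac{\prod_{i=1}^n(t-t_i)}{(t-m^2)\prod_{j=0}^n(t-s_j)} .
\end{equation}
This function falls like $1/t^2$ and has the form (\ref{disp}), with $\nu$ concentrated at the $s_j$. Its residues there alternate in sign, as do the $T(s_j)$. It has $\hat R=0$, so
\begin{equation}
|R|=\epsilon\left|\int T\,d\nu\right|\ge\epsilon\,|T(s_n)|\,V ,
\end{equation}
where $|T(s_n)|\to1$ as $s_n\to\infty$. The functions $h$ and $-h$ agree at every $t_i$ and have opposite $R$. Any estimate must miss one of them by at least $|R|$, which completes the proof.

Adding multiples of $h$ to $g_0$ also shows that finitely many values of the form factor cannot fix $g$ without some information on the continuum. With $\hat g=(M+m_\Lambda)|\hat R|/f_{B_s}$, Eq.~(\ref{bound}) reduces that information to the single number $\kappa$:
\begin{equation}
\frac{\hat g}{1+\epsilon\kappa}\le g\le\frac{\hat g}{1-\epsilon\kappa}.
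\label{gbound}
\end{equation}
The upper limit applies when $\epsilon\kappa<1$.

\section{Numerical Results}

We use the following masses, lifetimes and branching ratio \cite{pdg}, and decay constant \cite{fb}:
\begin{gather}
M=5.6196,\quad m=5.3669,\quad m_\Lambda=1.1157,\quad m_p=0.9383,\quad m_K=0.4937\quad({\rm GeV}),\nonumber\\
\tau_{B_s}=1.52\ {\rm ps},\qquad \tau_{\Lambda_b}=1.47\ {\rm ps},\qquad f_{B_s}=230.7\pm1.3\ {\rm MeV},\\
BR(\Lambda_b\to pK^-)=(5.5\pm1.0)\times10^{-6}.\nonumber
\end{gather}
The $B_s$ width difference is neglected. The LHCb result is $BR_{\rm exp}=(5.46\pm1.02)\times10^{-6}$ \cite{lhcb}.

The integrand of Eq.~(\ref{I}) is an analytic function times square roots that vanish at the endpoints, so Gauss--Chebyshev quadrature converges geometrically and can be done by hand. We take $W_j=2.8416\ {\rm GeV}+\Delta\cos(j\pi/6)$ with $\Delta=1.4096$ GeV, and weights $\omega_j=(\pi\Delta/6)\sin(j\pi/6)\,W_j|\mathbf p||\boldsymbol\ell|$. Table~\ref{quad} lists the quantities needed and Table~\ref{pole} gives the results. Even the two-point rule (rows 2 and 4 with doubled weights) reproduces them to within $2\%$ for (a) and $8\%$ for (b) and (c).

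\begin{table}[h]
\caption{Quadrature for Eq.~(\ref{I}) in GeV units, with $N_+=8.935\times10^{-5}$ and $N_-=1.763\times10^{-4}$.}
\label{quad}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$j$&$W_j$&$\omega_j$&$E_p$&$U$&$\bar U$\\ \hline
1&4.0624&2.207&2.1096&1.0213&0.0026\\
2&3.5464&6.544&1.8630&0.7510&0.0119\\
3&2.8416&8.241&1.5328&0.5888&0.0323\\
4&2.1368&5.576&1.2174&0.5355&0.0709\\
5&1.6208&1.662&1.0068&0.5508&0.1254
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The pole diagram for the vertices of Eq.~(\ref{schemes}). Ranges cover $0\le x\le1$. The last column has a $13\%$ experimental uncertainty.}
\label{pole}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Vertices&$10^3I_+$&$10^3I_-$&$10^9BR_{\rm pole}/g^2$&$g$ for $BR_{\rm pole}=BR_{\rm exp}$\\ \hline
(a)&3.68&2.31&13--21&16--20\\
(b)&0.89&0.87&5.0&33\\
(c)&0.42&0.41&2.3&48
\end{tabular}
\end{ruledtabular}
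\end{table}

With the vertices (b) of Ref.~\cite{rm}, $g=10.49$ gives $BR_{\rm pole}=0.55\times10^{-6}$, a tenth of the measurement. The difference does not come from our normalization to $\Lambda_b\to pK^-$. The inputs of that paper correspond to $|A|=3.24\times10^{-9}$ and $|B|=4.54\times10^{-9}$, or $BR(\Lambda_b\to pK^-)=6.8\times10^{-6}$. Equation~(\ref{ratio}) then gives $6.2\times10^{-9}g^2$, eight times less than the $5.0\times10^{-8}g^2$ reported there.

More generally, if $|\eta_\pm(W)|\le H$ and $|\eta_\pm(-W)|\le\bar H$ in the decay region, Table~\ref{quad} gives
\begin{equation}
10^3I_+\le3.65\,H^2+0.032\,\bar H^2,\qquad 10^3I_-\le1.93\,H^2+0.38\,\bar H^2 .
\end{equation}
The class $H=1$, $\bar H=2$ contains all three choices and any further damping of them. Within it, $g=10.49$ yields at most $(2.4\pm0.4)\times10^{-6}$, and saturating the measurement requires $g\ge15.9\pm2.1$.

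Table~\ref{pole} also shows that vertices which agree on shell give couplings a factor of three apart. Moreover, $BR_{\rm exp}$ includes $\bar B_s^0\to\bar p\Lambda K^+$ \cite{lhcb,ghr}, to which this diagram does not contribute. The measured rate therefore does not determine $g$.

For the lattice determination, Detmold and Meinel \cite{dm} give $F=\sum_ka_kz^k$ in the physical limit. Here $z=(w-w_1)/(w+w_1)$, with $t_c=(m_B+m_K)^2=33.328\ {\rm GeV}^2$ and $t_1=(M-m_\Lambda)^2=20.285\ {\rm GeV}^2$. Their nominal and higher-order fits are
\begin{align}
\text{nominal:}\quad&a_0=0.4028\pm0.0182,\quad a_1=-1.0290\pm0.1614,\nonumber\\
\text{higher order:}\quad&a_0=0.4059\pm0.0267,\quad a_1=-1.1622\pm0.2929,\quad a_2=1.1490\pm1.0327 .
\end{align}
The second fit includes the lattice systematic uncertainties. We use it for both central values and errors, as is done in the more recent calculation of Ref.~\cite{fm}.

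We take the correlations $\rho_{02}=0.3002$ and $\rho_{12}=-0.6973$ from Table XII of Ref.~\cite{dm}. For $\rho_{01}$ we use the least favorable value compatible with a positive covariance matrix,
\begin{equation}
\rho_{01}=\rho_{02}\rho_{12}-\sqrt{(1-\rho_{02}^2)(1-\rho_{12}^2)}=-0.893,
\end{equation}
so the propagated errors below are upper estimates.

The pole lies at $z=-0.2587$, and $(M+m_\Lambda)/f_{B_s}=29.2$. Equation~(\ref{res}) gives $R=0.783\pm0.153$ and
\begin{equation}
g_{\Lambda_bB_s\Lambda}=22.9\pm4.5 .
\label{main}
\end{equation}
The original prescription of Ref.~\cite{dm}, which centers the result on the nominal fit, gives $19.5$ with the same error.

Equation~(\ref{main}) uses a truncated series outside the region where it was fitted. The bound (\ref{gbound}) avoids this step. We apply it at $t_1$ and $t_2=15\ {\rm GeV}^2$ ($z=0.08484$), both in the low-recoil region where the lattice results are most precise. There $F(t_1)=0.4059$ and $F(t_2)=0.3156$. With $(w_1,w_2,w_B)=(3.6115,\,4.2811,\,2.1270)$ GeV, Eq.~(\ref{coef}) gives
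\begin{equation}
\epsilon=0.1726,\qquad c_1=6.230,\qquad c_2=-5.403 .
\end{equation}
These satisfy $c_1+c_2=1-\epsilon$, as Eq.~(\ref{ident}) requires at infinity. We find
\begin{equation}
\hat R=0.8274\,a_0-0.4584\,a_1-0.0389\,a_2=0.824\pm0.132,\qquad \hat g=24.1\pm3.9 .
\end{equation}
The nominal fit gives $\hat g=23.5$. The two fits thus differ by only $0.6$ in $\hat g$, against more than $3$ when they are continued directly. The allowed ranges are
\begin{equation}
20.5\le g\le29.1\ \ (\kappa=1),\qquad 17.9\le g\le36.7\ \ (\kappa\le2),\qquad 15.8\le g\le49.9\ \ (\kappa\le3),
\end{equation}
with a common lattice uncertainty of $16\%$ on the endpoints.

We have not derived an upper limit on $\kappa$ from QCD, but the lattice values do not call for a large one. Both are reproduced with $\kappa=1$ by a single effective pole at $6.2$ GeV, in the region of the excited $B_s$ states, which gives $g=22.0$. By contrast, $g=10.49$ requires
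\begin{equation}
\kappa\ge\frac1\epsilon\left(\frac{\hat g}{10.49}-1\right)=7.5\pm2.1 .
\label{kap}
\end{equation}
The continuum would need two parts of opposite sign, with at least about four and three times the weight of the ground state. The limit is sharp for the central lattice values. It is reached by weights $\nu=-0.77$, $1.53$ and $-0.40$ at $t=t_c$, $t_c+w_1w_2$ and $t\to\infty$.

As in Refs.~\cite{dm,bmrv}, our $t_c$ neglects the suppressed $B_s\pi\pi$ cut. Including it, with $t_c=(m+2m_\pi)^2=31.88\ {\rm GeV}^2$, gives $\epsilon=0.253$ and $\hat g=26.3$. The lower limits change little, to $21.0$, $17.5$ and $14.9$, and the central value in Eq.~(\ref{kap}) becomes $5.9$. The upper limits weaken, to $35$ for $\kappa=1$.

Heavy-quark symmetry provides a check. For $m_b\to\infty$ the vector form factors $f_+$ and $f_\perp$ equal $g_0$ \cite{mrr}, so their $B_s^*$ residues tend to $R$. Their nominal fits \cite{dm} are $0.4221-1.1386z$ and $0.5182-1.3495z$. At the $B_s^*$ pole, $z=-0.2875$, they give $0.75$ and $0.91$, in agreement with $R=0.78\pm0.15$.

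Reference~\cite{rm} compared its result with the sum-rule value $g_{\Lambda_bBN}=12.67\pm3.76$ \cite{azizi}. With the SU(3) factor $\sqrt{2/3}$, that value corresponds to $g=10.3\pm3.1$. This lies $2.3$ standard deviations below Eq.~(\ref{main}), before any allowance for SU(3) breaking.

Finally, Eq.~(\ref{main}) turns the pole model into a prediction. The vertices (a), (b) and (c) give $10^6BR_{\rm pole}=7$--$11$, $2.6$ and $1.2$, each with a $43\%$ uncertainty. For comparison, Ref.~\cite{ghr} predicts about $1.3\times10^{-6}$ for the $p\bar\Lambda K^-$ final state alone.

\section{Conclusion}

We have obtained $g_{\Lambda_bB_s\Lambda}=22.9\pm4.5$ from the $B_s$ pole of the lattice $\Lambda_b\to\Lambda$ form factor. The result is about twice the earlier value, and it depends neither on factorization nor on off-shell vertices nor on pole dominance of a decay rate. The smaller error quoted for the earlier value omits an off-shell ambiguity of a factor of three. We also find the rate on which that value was based to be too large by a factor of eight.

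The error of the continuation to the pole obeys the optimal bound (\ref{bound}). The resulting limits on the coupling are conditional on the continuum weight $\kappa$, and they reach down to the earlier value only for $\kappa\ge7.5\pm2.1$. The same bound holds for any form factor of the form (\ref{disp}) that falls faster than $1/t$. It can therefore be applied to the new $\Xi_b\to\Xi$ and $\Lambda_b\to p$ lattice results \cite{fm,meinel}.

\begin{thebibliography}{99}
\bibitem{argus} H. Albrecht {\it et al.} (ARGUS), Phys. Lett. B {\bf 209}, 119 (1988).
\bibitem{cleo} C. Bebek {\it et al.} (CLEO), Phys. Rev. Lett. {\bf 62}, 8 (1989).
\bibitem{dts} N. G. Deshpande, J. Trampetic and A. Soni, Mod. Phys. Lett. A {\bf 3}, 749 (1988).
\bibitem{jarfi} M. Jarfi {\it et al.}, Phys. Rev. D {\bf 43}, 1599 (1991).
\bibitem{cy} H.-Y. Cheng and K.-C. Yang, Phys. Rev. D {\bf 66}, 014020 (2002).
\bibitem{lhcb} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 119}, 041802 (2017), arXiv:1704.07908.
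\bibitem{ghr} C. Q. Geng, Y. K. Hsiao and E. Rodrigues, Phys. Lett. B {\bf 767}, 205 (2017), arXiv:1612.08133.
\bibitem{rm} S. Rafibakhsh and H. Mehraban, arXiv:2209.02423.
\bibitem{kkmw} A. Khodjamirian, Ch. Klein, Th. Mannel and Y.-M. Wang, JHEP {\bf 09}, 106 (2011), arXiv:1108.2971.
\bibitem{azizi} K. Azizi, Y. Sarac and H. Sundu, arXiv:1410.7548.
\bibitem{imsong} I. S. Imsong, A. Khodjamirian, Th. Mannel and D. van Dyk, JHEP {\bf 02}, 126 (2015).
\bibitem{dm} W. Detmold and S. Meinel, Phys. Rev. D {\bf 93}, 074501 (2016), arXiv:1602.01399.
\bibitem{bmrv} T. Blake, S. Meinel, M. Rahimi and D. van Dyk, arXiv:2205.06041.
\bibitem{gg} A. Gopal and N. Gubernari, Phys. Rev. D {\bf 111}, L031501 (2025).
\bibitem{meinel} S. Meinel, arXiv:2612.50954.
\bibitem{bf} S. J. Brodsky and G. R. Farrar, Phys. Rev. Lett. {\bf 31}, 1153 (1973); G. P. Lepage and S. J. Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
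\bibitem{bk} G. Burdman and J. Kambor, Phys. Rev. D {\bf 55}, 2817 (1997).
\bibitem{be} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, New York, 1995).
\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024), and online updates.
\bibitem{fb} A. Bazavov {\it et al.} (Fermilab Lattice and MILC), Phys. Rev. D {\bf 98}, 074512 (2018).
\bibitem{fm} C. Farrell and S. Meinel, arXiv:2603.18438.
\bibitem{mrr} T. Mannel, W. Roberts and Z. Ryzak, Nucl. Phys. B {\bf 355}, 38 (1991).
\end{thebibliography}

\end{document}
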